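# The classification of foliations of minimal degree on cominuscule Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the holomorphic foliations of minimal degree, in every codimension, on every irreducible compact Hermitian symmetric space. Apart from one sporadic family, each is either the pull-back of a Lie algebra action on a standard quotient or a linear projection onto a cone over such a quotient. As a consequence we determine all irreducible components of the space of codimension-one foliations of degree one on these varieties.

## 1. Introduction

Let $X$ be a cominuscule Grassmannian: $G(k,n)$, a Lagrangian Grassmannian $LG(n)$, a spinor variety $OG(n)$, a quadric $Q^n$ with $n\ge3$, the Cayley plane $E_6/P_1$, or $E_7/P_7$. Put $\mathfrak g=H^0(T_X)$ and $V=H^0(\mathcal O_X(1))$.

A foliation of codimension $p$, with $0<p<\dim X$, has *twist* $c$ if its normal sheaf has determinant $\mathcal O(c)$. Its degree is then $c-p-1$. Let $l(p)$ be the least $c$ with $H^0(\Omega_X^p(c))\neq0$. Foliations of twist $l(p)$ are called *minimal*. They form a projective variety $\mathrm{Min}_p(X)$, which we take with its reduced structure.

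**Previous results.** Minimal foliations are classified on projective spaces [CD] and on quadrics [AD2, Prop. 3.18]. For $p=1$ they are pencils of hyperplane sections. This was proved for many $X$ in [BFM], and for all $X$ by Benedetti, Kuster and Muniz [BKM]. That paper also computes $l(p)$ and constructs examples for special values of $p$. It asks whether these examples fill irreducible components, and whether there are others. To my knowledge, no classification was known for $2\le p\le\dim X-2$ on the other varieties $X$.

Our answer uses the *standard quotients* $\varphi:X\dashrightarrow Y$ listed below, where $c_Y$ is the index of $Y$. They are linear projections, defined in §3. The classical ones and the one onto $Q^8$ appear in [BKM].

| $X$ | $Y$ | $\dim Y$ | $c_Y$ |
|---|---|---|---|
| $G(k,n)$ | $G(e,d+e)$, $2\le e\le k$, $2\le d\le n-k$ | $de$ | $d+e$ |
| $LG(n)$ | $LG(a)$, $2\le a\le n$ | $a(a+1)/2$ | $a+1$ |
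| $OG(n)$ | $OG(a)$, $4\le a\le n$ | $a(a-1)/2$ | $2a-2$ |
| $Q^n$ | $Q^n$ | $n$ | $n$ |
| $E_6/P_1$ | $Q^8,\ Y_{12},\ X$ | $8,12,16$ | $8,11,12$ |
| $E_7/P_7$ | $Q^{10},\ Y_{15},\ Y_{18},\ Y_{21},\ X$ | $10,15,18,21,27$ | $10,14,16,17,18$ |

Let $\mathcal F_Y$ be the foliation by the fibres of $\varphi$. Let $\mathfrak k=H^0(T\mathcal F_Y)$, and let $\mathfrak q\subset\mathfrak g$ be its normalizer. When $Y$ is Hermitian symmetric, $\mathfrak q/\mathfrak k=\mathfrak{aut}(Y)$.

**Theorem A.** *$\mathrm{Min}_p(X)$ is non-empty for every $p$. Up to automorphisms of $X$, its members are exactly the following.*

**(a)** *The pull-back by a standard quotient with $c_Y=l(p)$ of the orbit foliation of any Lie subalgebra of $\mathfrak q/\mathfrak k$ of dimension $\dim Y-p$.*

**(b)** *The foliation by the fibres of a dominant map $(\varphi,z_1,\dots,z_m)$ onto the $m$-fold cone over $Y$. Here $z_i\in V$, $Y$ is a standard quotient or a point (with $c_Y=1$), $\dim Y+m=p$ and $c_Y+m=l(p)$.*

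**(c)** *For $X=LG(n)$ and $p=4$, the foliation by the fibres of a dominant linear projection onto a smooth quadric $Q^4$.*

When $Y$ is a point, (b) is a linear projection onto $\mathbb P^p$. An example of (c) sends a symmetric matrix to an off-diagonal $2\times2$ block.

**Corollary B.** *If $Y\ne X$ is a standard quotient of dimension $p$ with $c_Y=l(p)$, the translates of $\mathcal F_Y$ form a connected component of $\mathrm{Min}_p(X)$.*

For instance, Theorem A shows that $\mathrm{Min}_{d^2}(G(k,n))$ is a two-step flag variety for $2\le d\le k\le n/2$, and that $\mathrm{Min}_8(E_6/P_1)$ is a Cayley plane. In contrast, for $d\ge5$ the points of $\mathrm{Min}_{d^2-3}(G(d,2d))$ are all the three-dimensional subalgebras of $\mathfrak{sl}_{2d}$.

**Theorem C.** *Let $\dim X\ge3$. Every codimension-one foliation of degree one on $X$ is one of the following:*

1. *a pencil $(f^2:g)$ with $\deg f=1$ and $\deg g=2$;*
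2. *a linear pull-back of a degree-one foliation on $\mathbb P^2$;*
3. *for $X=LG(n)$, a pull-back from the standard quotient $Q^3=LG(2)$.*

*The space of these foliations has exactly three irreducible components if $X=LG(n)$, and exactly two otherwise.*

This was known for $\mathbb P^n$ [J] and for quadrics [LPT, FKLM]. For $X\neq LG(n)$, [BKM] obtains a pull-back from an unspecified surface in case 2 and expects the map to be linear. For $LG(n)$ it finds at least three components.

**Method.** We degenerate a minimal foliation to a Borel-fixed one. Along a codimension-two singularity of the limit, the Plücker relations force either the tangent vector fields or the first integrals to deform. These two alternatives give (a) and (b)/(c). The dichotomy resembles de Medeiros's normal forms for linear forms [Me]. The lifting of vector fields is in the spirit of [CP, Ve], and the use of tangent directions to lines follows Hwang and Mok.

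## 2. Borel-fixed foliations

Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, and $B$ a Borel subgroup. Let $s_0\in V$ be a highest weight vector. The big cell $\{s_0\neq0\}$ is identified with an abelian ideal $T\subset\mathfrak b$ acting by translations. A Levi subgroup $L$, with Lie algebra $\mathfrak l$, fixes the origin $o$ and acts linearly.

Let $\Lambda$ be the poset of roots of $T$, with root vectors $e_\gamma$ and dual coordinates $x_\gamma$. Its least element $\alpha$ is a long simple root. Let $C=\overline{Le_\alpha}\subset T$ be the cone of directions of lines, and put $Z=\mathbb P(C)$. The *hook* is the set of $\gamma\in\Lambda$ with $\langle\gamma,\alpha^\vee\rangle>0$. These roots span $T_{e_\alpha}C$.

For a subspace $D\subsetneq T$ and general $v\in C$, put $W_v=D\cap T_vC$ and $\delta(D)=\dim W_v$. Let $\iota$ be the index of $X$, so that $\dim C=\iota-1$. On a line $\ell$ with direction $v$, the positive part $T^+=\mathcal O(2)\oplus\mathcal O(1)^{\iota-2}$ of $T_X|_\ell$ has fibre $T_vC$, and the quotient is trivial.

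**Lemma 1.** *Let $\mathcal F$ be minimal, with twist $c$ and general tangent space $D$. Then $\delta(D)=\iota-c$. On a general line, $\mathcal W=T\mathcal F|_\ell\cap T^+$ is a constant subbundle of $T^+/T_\ell$, and $T\mathcal F|_\ell/\mathcal W$ is a constant subbundle of $T_X|_\ell/T^+$.*

*Proof.* The two inclusions give $c_1(T\mathcal F)\le\delta(D)$, with equality only if both subsheaves are constant. At the point at infinity of $\mathbb Cv$, the translations in $T_vC\setminus\mathbb Cv$ vanish simply, and those outside $T_vC$ do not vanish. So the foliation by translates of $D$ has $c_1=\delta(D)$. Minimality forces equality. ∎

For a lower ideal $w\subset\Lambda$ with $p$ elements, put $D_w=\langle e_\gamma:\gamma\notin w\rangle$. The form $\omega_w=\bigwedge_{\gamma\in w}dx_\gamma$ defines the foliation $\mathcal F_w$ by translates of $D_w$. Since $e_\alpha$ has dense $B\cap L$-orbit in $C$, its twist is
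$$c(w)=1+\#(w\cap\text{hook}).$$

A $B$-eigenvector in $H^0(\Omega^p_X(c))$ has constant coefficients on $T$. By Kostant's decomposition of $\wedge^pT^*$ [K], it is a multiple of some $\omega_w$. Hence $l(p)=\min_{|w|=p}c(w)$. It follows that $l$ is non-decreasing and that $\mathrm{Min}_p(X)\neq\emptyset$. Call $w$ *optimal* if $c(w)=l(p)$.

Put $s_1=s_0x_\alpha\in V$. The components of $\{s_0=s_1=0\}$ are the codimension-two Schubert varieties $\Sigma_\beta=\overline{Bs_\beta s_\alpha o}$, where $\beta$ runs over the simple roots adjacent to $\alpha$. Put
$$m_\beta=-\sum_{\gamma\in w}\langle\gamma,\beta^\vee\rangle .$$

**Lemma 2.** *If $m_\beta=0$, then $\omega_w$ does not vanish at $s_\beta s_\alpha o$. If $m_\beta=1$, then in the chart $s_\beta s_\alpha T$ it equals $\eta\wedge(x\,du+y\,dv)$. Here $x,y$ are independent linear forms, and $\eta\wedge du\wedge dv\ne0$ is a product of constant 1-forms.*

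*Proof.* The weight $\mu$ of $\omega_w\in H^0(\Omega^p_X(c(w)))$ satisfies $\langle\mu,\alpha^\vee\rangle=0$ and $\langle\mu,\beta^\vee\rangle=m_\beta$. So $s_\alpha s_\beta\omega_w$ has weight $\mu-m_\beta(\alpha+\beta)$, and its coefficients on $T$ are homogeneous of degree $m_\beta$.

If $m_\beta=1$, the zero set is a linear subspace. It has codimension two, because $\omega_w$ vanishes on the $B$-orbit of $s_\beta s_\alpha o$ and on no divisor. The form is therefore $x\omega_1+y\omega_2$, where $\omega_1,\omega_2$ span a line in a Grassmannian. ∎

**The cone.** Let $A=\bigoplus_jH^0(\mathcal O_X(j))$ and $\hat X=\operatorname{Spec}A\setminus\{0\}$. View the form $\omega$ of a foliation as a homogeneous form on $\hat X$. Then $\Omega=d\omega$ is closed and decomposable, and its contraction with the Euler field is $c\,\omega$. Where $\omega\ne0$, the kernel of $\Omega$ projects isomorphically onto the tangent space of the foliation. A *first integral* will mean a function $f$ on $\hat X$ with $df\wedge\Omega=0$.

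## 3. Standard quotients

### Definition

A set of nodes of the Dynkin diagram defines a grading $\mathfrak g=\bigoplus\mathfrak g_i$. It also defines a grading $V=V_0\oplus V_1\oplus\cdots$, counted from the highest weight. For $h\ge1$ put
$$V_Y=V_0\oplus\dots\oplus V_{h-1},\qquad w_Y=\{\gamma\in\Lambda:\deg\gamma<h\},\qquad D_Y=D_{w_Y}.$$
Let $X^\circ$ be the locus where $V_0$ does not vanish. It is the open orbit of $\mathfrak g_{\ge0}$. Projection gives $\varphi:\hat X^\circ\to\hat Y\subset V_Y^*$, whose image is smooth and homogeneous and whose fibres are the orbits of $\exp\mathfrak g_{\ge h}$. Put $Y=\hat Y/\mathbb C^*$. Then $\mathcal F_Y=\mathcal F_{w_Y}$ and $c_Y=c(w_Y)$.

For a Hermitian symmetric $Y$ in the table, take $h=1$ and the nodes adjacent to the subdiagram of $Y$. The four *exceptional* quotients are as follows, in Bourbaki's numbering. In each case $y\ne0$ is the coordinate in $E=V_0^*$.

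| $Y$ | node, $h$ | $\dim E$ | other coordinates | equations of $\hat Y$ | codim of $X\setminus X^\circ$ |
|---|---|---|---|---|---|
| $Y_{12}$ | $5,\ 2$ | 5 | $x_1,x_2\in E^*$ | $x_i(y)=0$ | 4 |
| $Y_{15}$ | $3,\ 2$ | 6 | $x_1,x_2\in E^*$ | $x_i(y)=0$ | 5 |
| $Y_{18}$ | $4,\ 3$ | 4 | $u\in\mathrm{Mat}_{2\times3}$, $x_1,x_2,x_3\in E^*$ | $x_i(y)=i$-th minor of $u$ | 4 |
| $Y_{21}$ | $2,\ 2$ | 7 | $x\in\wedge^2E^*$ | $x(y,\cdot)=0$ | 5 |

The coordinates come from the branching of $V$. The equations are forced by $\mathfrak g_0$-equivariance and by $\dim Y=|w_Y|$. For $Y_{18}$ the minors must occur, since $X$ lies on no quadric of rank 8. For every standard quotient, $X\setminus X^\circ$ has codimension at least 3.

The stabilizer of $\mathcal F_Y$ is $\mathfrak g_{\ge0}$, because the weight of $\omega_{w_Y}$ is supported exactly on the chosen nodes. Thus $\mathfrak q=\mathfrak g_{\ge0}$, and $\mathfrak k$ is the kernel of its action on $Y$.

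- If $h=1$, then $\mathfrak k$ is the sum of $\mathfrak g_{>0}$ and a subalgebra of $\mathfrak g_0$ that fixes $o$ and contains the grading element.
- If $h>1$, then $\mathfrak k=\mathfrak g_{\ge h}$. Its isotropy algebra $\mathfrak k\cap\mathfrak l$ at $o$ lies in $\mathfrak g_h$ and has dimension $1,5,2,1$ respectively.

In both cases $\mathfrak k$ is spanned by its isotropy algebras at general points, since that span is a $\mathfrak q$-module. Also, all minimal roots of $D_Y$ lie in the hook.

### Cohomology

**Lemma 3.** (i) *$H^1(\hat Y,\mathcal O)=0$. The ring $\mathcal O(\hat Y)$ is generated by $V_Y$ unless $Y=Y_{21}$. For $Y_{21}$ there is one more generator $\lambda$, of bidegree $(-1,3)$ in $(y,x)$, and the cubic relations between $y$ and $x$ are generated by $x(y,\cdot)$.*

(ii) *$H^1(X^\circ,T\mathcal F_Y)=0$. Equivalently, every $\mathbb C^*$-invariant section of $\varphi^*T_{\hat Y}$ comes from $\mathfrak g\oplus\mathbb C$.*

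*Proof.* Removing a closed set of codimension at least $i+2$ from a Cohen–Macaulay variety does not change $H^i$ of a vector bundle. We use this throughout.

(i) For $h=1$ this is Bott's theorem. For $Y_{12},Y_{15},Y_{18}$ the equations define an affine complete intersection in which $\{y=0\}$ has codimension $3,4,3$ respectively.

For $Y_{21}$, let $\mathcal Q$ be the quotient bundle on $\mathbb P(E)$. The direct image of $\mathcal O_{\hat Y}$ is $\bigoplus S^\mu\mathcal Q(j)$, summed over $j\in\mathbb Z$ and partitions $\mu=(a,a,b,b,e,e)$; see [W]. By Bott's theorem $H^1=0$, because $\mu_5=\mu_6$. Also $H^0=S^{(\mu,-j)}E$ for $j\ge-e$, and $H^0=0$ otherwise. This gives the generators. Comparing with Pieri's rule in bidegrees $(2,1)$ and $(1,2)$ gives the relations.

(ii) In the classical cases let $\mathcal U,\mathcal Q$ be the tautological bundles. There are constant subspaces $W,W'$ such that $\varphi^*T_Y$ is $(\mathcal U^*/W')\otimes(\mathcal Q/W)$, $S^2(\mathcal Q/W)$ or $\wedge^2(\mathcal Q/W)$. So on $X^\circ$ the sheaf $T\mathcal F_Y$ is the cokernel of, respectively,
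$$W'\otimes W\otimes\mathcal O\to(W'\otimes\mathcal Q)\oplus(\mathcal U^*\otimes W),\qquad \wedge^2W\otimes\mathcal O\to W\otimes\mathcal Q,\qquad S^2W\otimes\mathcal O\to W\otimes\mathcal Q .$$
These maps are fibrewise injective outside codimension $d+e+1$, $2a+3$ and $a$, all at least 4. The targets have $H^1=0$ and $H^2(\mathcal O_X)=0$, which proves the claim.

Let $Y=Q^8$ or $Q^{10}$, with equation $\chi$. An invariant section is a map $\psi:V_Y\to V$ such that $\psi\cdot\chi$ lies in the space $I_2(X)$ of quadrics through $X$. It suffices to show that the $\mathfrak q$-module $I_2(X)\cap(V_Y\cdot V)$ equals $(\mathfrak g\oplus\mathbb C)\chi$.

- For $E_6$, the only larger submodule of $I_2(X)=1+16+10$ is $I_2(X)$ itself. This is excluded because $X$ contains no $\mathbb P^{16}$.
- For $E_7$, any larger submodule of $I_2(X)\cong\mathfrak e_7$ contains $\mathfrak{so}_{12}$. Those quadrics are non-zero on the middle summand of $V^*=12+32+12$, on which $V_Y$ vanishes.

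For exceptional $Y$, let $\mathcal K=\ker(\mathfrak k\otimes\mathcal O\to T\mathcal F_Y)$ on $X^\circ$. It embeds equivariantly in $\mathfrak g_h\otimes\mathcal O$, so it is pulled back from a homogeneous subbundle on $\mathbb P(E)$. Its rank identifies it as $\mathcal O(-1)$, $\mathcal O(-1)^6/\mathcal O(-2)$, $\mathcal O(-1)^2$ or $\mathcal O(-1)$ respectively. The codimensions in the table give $H^2(X^\circ,\mathcal K)=0$, which proves (ii). ∎

### Optimal ideals

Call $w$ *inscribed* in $Y$ if $w\subset w_Y$ and $c(w)=c_Y$. Call $w$ *conical* over $Y$ if it is obtained from $w_Y$ by adding $m\ge0$ roots of the hook. In the conical case we allow $Y$ to be a point, with $w_Y=\emptyset$, $V_Y=\mathbb Cs_0$ and $\hat Y=\mathbb C$.

**Lemma 4.** *Let $w$ be optimal with $p\ge2$, and exclude $p=2$ on $LG(n)$.*

1. *If $w$ lies in the hook, then either some $m_\beta=0$, or all $m_\beta=1$ and $w$ is inscribed.*
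2. *Otherwise, either all $m_\beta=0$ and $w$ is inscribed or conical, or $\sum m_\beta=1$ and $w$ is both.*
3. *If $w$ is conical over $Q^3,Q^4,Q^6,Q^8,Q^{10}$, then $m\le1,1,2,3,4$ respectively.*

*Proof.* Optimality gives an *exchange rule*: if a maximal element $\gamma$ of $w$ lies in the hook, then no root outside the hook can be added to $w\setminus\{\gamma\}$.

*Projective spaces and $Q^n$ with $n\ge5$.* Here $w$ lies in the hook. We have $m_\beta=0$, except that $m_\beta=1$ for $p=n-1$ on $Q^n$, where $w$ is inscribed in $X$.

*Other Grassmannians.* Here $w$ is a partition $\mu$, and the hook is the first row and column. The two numbers $m_\beta$ are $\mu_1-\mu_2$ and $\mu_1'-\mu_2'$. If $w$ lies in the hook, then $p\le3$, and $w$ is a row, a column or $(2,1)$. Otherwise $w$ is inscribed in its bounding rectangle. If moreover some $m_\beta>0$, the exchange rule shows that $w$ is a rectangle plus one box.

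*$LG(n)$.* Here $w$ is a strict partition $\mu$ and the hook is the first row. For $p\ge3$ there are at least two rows, $w$ is inscribed in $LG(\mu_1)$, and $m_\beta=\mu_1-\mu_2-1$. If $m_\beta>0$, the exchange rule shows that $w$ is a staircase plus one box.

*$OG(n)$.* Again $w$ is a strict partition, and the hook consists of the first two rows. If $w$ lies in the hook, then $p\le5$, and $m_\beta=0$ except for $(3,2)$, which has $m_\beta=1$ and is inscribed in $Q^6$. Otherwise $m_\beta=\mu_2-\mu_3-1$. If $\mu_1>\mu_2+1$, the exchange rule makes $(\mu_2,\mu_3,\dots)$ a staircase, so $w$ is conical and $m_\beta=0$. If $\mu_1=\mu_2+1$, then $w$ is inscribed. If in addition $m_\beta>0$, then $w$ is a staircase plus one box in each of the first two rows.

*$E_6$ and $E_7$.* The standard ideals form a chain $\emptyset=w_0\subset w_1\subset\cdots\subset\Lambda$. Their hook parts $H_i$ have sizes $7,10,11$ for $E_6$ and $9,13,15,16,17$ for $E_7$. Let $\gamma_i$ be the least non-hook root in $w_i\setminus w_{i-1}$. The root tables show two facts:

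- the hook roots below any non-hook root of $w_i\setminus w_{i-1}$ are exactly $H_i$;
- $m_\beta=\#\{i\ge1:H_i\subset w,\ \gamma_i\notin w\}$.

Take $i$ maximal with $H_i\subset w$. If $w$ has a hook root outside $H_i$, the exchange rule gives $w\supset w_i$, so $w$ is conical and $m_\beta=0$. Otherwise $w$ is inscribed in $w_i$. Then either $\gamma_i\in w$ and $m_\beta=0$, or the exchange rule gives $w\supset w_{i-1}$, so that $w$ is conical and $m_\beta=1$.

For (3), a larger $m$ would give a larger twist than that of an ideal built from the next standard quotient. ∎

### Standard facts in type $E$

We use the following facts; see [CM, LM]. Write $\mathcal N$ for the closure of the minimal nilpotent orbit.

**(E1)** In types $D_5,E_6,E_7$, a closed invariant cone not contained in $\mathcal N$ contains a nilpotent orbit of type $2A_1$. Translations by vectors of rank two have this type. So a vector field on $E_6/P_1$ or $E_7/P_7$ with all its values in $C$ lies in $\mathcal N$. The orbits of type $2A_1$ in $\mathfrak{so}_{10}$ have ranks 6 and 8 on a half-spin module. So an element of $\mathfrak{so}_{10}\oplus\mathbb C$ of rank at most 5 lies in $\mathcal N$.

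**(E2)** Each of the following forms one orbit: lines on $E_6/P_1$; lines in $\mathbb P(\mathcal N)$ for $E_6$ or $E_7$; planes in $\mathbb P(\mathcal N)$ for $E_7$.

**(E3)** Non-zero quadrics through $E_6/P_1$ have rank 10, 18 or 27, and those of rank 10 form a Cayley plane. For $E_7/P_7$ we have $I_2(X)\cong\mathfrak g$. The restriction of the quadric $\xi$ to $T_xX$ is $N(\xi(x),\cdot,\cdot)$, where $N$ is the cubic norm on $T=H_3(\mathbb O)$. If $\xi(x)\notin C$, its kernel lies in a conjugate of $H_2(\mathbb O)$, and $\delta(H_2(\mathbb O))=0$.

## 4. The local dichotomy

By Borel's fixed point theorem, the orbit closure of a minimal foliation $\mathcal F$ contains some $\mathcal F_w$ with $w$ optimal. So there is an algebraic family $\mathcal F_t$ over a smooth curve, with $\mathcal F_0=\mathcal F_w$ and with $\mathcal F_t$ a translate of $\mathcal F$ for $t\neq0$.

In §§4–6, $\mathcal F_t$ is *any* algebraic one-parameter family of minimal foliations with $\mathcal F_0=\mathcal F_w$. We write $\omega_t$ and $\Omega_t$ for its forms. Our task is to identify $\mathcal F_t$ for small $t$.

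**Lemma 5.** *Let $\Phi_0,\dots,\Phi_p$ be formal power series without constant term. Suppose the coefficients of $\Theta=d\Phi_0\wedge\dots\wedge d\Phi_p$ have no common factor. If $dg\wedge\Theta=0$, then $g\in\mathbb C[[\Phi_0,\dots,\Phi_p]]$.*

*Proof.* Cramer's rule gives $dg=\sum(\partial_ig)\,d\Phi_i$ for unique power series $\partial_ig$. Applying $d$ shows that these satisfy the same equation as $g$, and that the derivations $\partial_i$ commute. After subtracting a Taylor series in $\Phi$, we may assume that all $\partial^Ig$ vanish at the origin. If they are not all zero, choose one of least order $k\ge1$. Its differential has order $k-1$, whereas the formula gives order at least $k$. ∎

Choose $\sigma_\beta\in\hat X$ above $s_\beta s_\alpha o$, and consider two properties.

- **(V$_\beta$)** Every germ at $s_\beta s_\alpha o$ of a vector field tangent to $\mathcal F_0$ extends to a holomorphic family of germs tangent to $\mathcal F_t$.
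- **(I$_\beta$)** Every formal first integral of $\Omega_0$ at $\sigma_\beta$ extends to a formal first integral of $\Omega_t$.

**Proposition 6.** *If $m_\beta=0$, both properties hold. If $m_\beta=1$, at least one holds.*

*Proof.* If $\Omega_0(\sigma_\beta)\neq0$, both follow from Frobenius's theorem with parameters. Otherwise, by Lemma 2, there is a local coframe $(e_i)$ in which
$$\Omega_0=\eta\wedge(xe_{p+1}+ye_{p+2}),\qquad\eta=e_1\wedge\dots\wedge e_p .$$
Now let $x,y$ denote the corresponding coefficients of $\Omega_t$. They generate a prime ideal of height two on the total space. For $j>p+2$ let $a_j$ be the coefficient of $\eta\wedge e_j$. For $i\le p$ let $b_i$ be the coefficient of $e_1\wedge\dots\widehat{e_i}\dots\wedge e_{p+2}$.

The three-term Plücker relations give $a_jb_i\in(x,y)$. So either all the $a_j$ or all the $b_i$ lie in $(x,y)$.

Suppose all the $b_i$ do. By adding multiples of $e_{p+1},e_{p+2}$ to $e_1,\dots,e_p$, we can make $b_i=0$ without changing $x$, $y$ or $a_j$. The Plücker relations then show that $x$ divides every coefficient obtained from $\eta\wedge e_{p+1}$ by replacing some $e_i$, $i\le p$, by some $e_j$. Writing $\Omega_t/x$ in the standard chart of the Grassmannian gives
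$$\Omega_t=\eta_1\wedge\dots\wedge\eta_p\wedge\Big(xe_{p+1}+ye_{p+2}+\sum a_je_j\Big)\tag{1}$$
with holomorphic 1-forms $\eta_i$.

Dually, if all $a_j\in(x,y)$, the multivector dual to $\Omega_t$ is a product of holomorphic vector fields. Restrict them to a local section of $\hat X\to X$ and project to $X$. At $t=0$ they are independent outside codimension two, so they form a basis of $T\mathcal F_0$. This proves (V$_\beta$).

Otherwise (1) holds and some $a_j\notin(x,y)$. Then $\Omega_t\wedge dt$ is closed, is a product of holomorphic 1-forms, and vanishes in codimension at least three. Malgrange's theorem [Ma] states that the module generated by such an integrable system has a basis of exact forms. We may take the basis to be $dg_0,\dots,dg_p,dt$. By Lemma 5, every formal first integral of $\Omega_0$ is a series in the $g_i|_{t=0}$. This proves (I$_\beta$). ∎

## 5. When first integrals extend

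In this section $w$ is conical over $Y$. We assume (I$_\beta$) for every $\beta$; if $Y$ is a point, one $\beta$ suffices.

Let $z_1,\dots,z_m$ be the sections $s_0x_\gamma$ for $\gamma\in w\setminus w_Y$. Put $Y'=\hat Y\times\mathbb C^m$ and $\Phi=(\varphi,z_1,\dots,z_m)$.

**Proposition 7.** *The first integrals of $\Omega_0$ in $A$ form the ring $R_0=\mathcal O(\hat Y)[z_1,\dots,z_m]$. The first integrals of $\Omega_t$ form a flat graded deformation $R_t$ of $R_0$.*

*Proof.* On $\{s_0\ne0\}$, the map $\Phi$ is the linear projection $\mathbb C^*\times T\to\mathbb C^*\times T/D_w$. The subgroup $SL_2$ of the root $\alpha$ preserves the span of $V_Y$ and the $z_i$. So $\Phi$ has the same form on $\{s_1\neq0\}$. These charts cover $\hat X$ and $Y'$ up to codimension two, which proves the first claim.

For the second claim we show that $f\mapsto df\wedge\Omega_t$ has constant rank near $t=0$ on each $A_j$. It is enough to lift its kernel at $t=0$ to all orders. Suppose that $f\in A_j[t]$ satisfies
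$$df\wedge\Omega_t\equiv t^k\theta\pmod{t^{k+1}}.$$
We must show that $\theta=df'\wedge\Omega_0$ for some $f'\in A_j$; then we replace $f$ by $f-t^kf'$.

The form $\theta$ is closed, and it is divisible by $\Omega_0$ wherever $\Omega_0\ne0$. Integrating along the affine fibres gives $\theta=df_i\wedge\Omega_0$, with $f_i$ regular on $\{s_i\ne0\}$ for $i=0,1$. For large $N$ we have $s_i^Nf_i\in A$ and
$$f_0-f_1=g/(s_0s_1)^N,\qquad g\in R_0 .$$

Applying (I$_\beta$) $k$ times, we can write $f$ at $\sigma_\beta$ as a formal first integral of $\Omega_t$ plus $t^kf_\beta$. Setting $t=0$ in $f_\beta$, we get $\theta=df_\beta\wedge\Omega_0$. By Lemma 5, each $s_i^N(f_i-f_\beta)$ is a formal function on $Y'$ at $\Phi(\sigma_\beta)$. Hence $g\in(s_0^N,s_1^N)$ at that point.

Every component of $\{s_0=s_1=0\}\subset Y'$ contains such a point; when $Y$ is a point there is only one component. Since $Y'$ is smooth, the ideal sheaf $(s_0^N,s_1^N)$ has no embedded components, so $g$ is a section of it. The Koszul complex and $H^1(Y',\mathcal O)=0$ give $g=s_1^Ng_0-s_0^Ng_1$ with $g_i\in R_0$. Then
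$$f'=f_0-g_0/s_0^N=f_1-g_1/s_1^N$$
is regular outside codimension two. Its component of degree $j$ is the required primitive. ∎

**Proposition 8.** *For small $t$, the foliation $\mathcal F_t$ is of type (b) with the same $Y$ and $m$, or of type (c). Type (c) occurs only if $Y=Q^3$ and $m=1$.*

*Proof.* Let $U_t\subset V$ be the degree-one part of $R_t$. It defines $\mathcal F_t$, because its differentials have rank $p+1$ at $t=0$. If $Y$ is a point we are done. Otherwise we must show that $U_t$ contains a translate of $V_Y$, which is a closed condition.

For this it suffices to find a formal deformation $\varphi_t:\hat X^\circ\to\hat Y$ of $\varphi$ with components in $U_t$. Indeed, Lemma 3(ii), applied order by order, shows that $\varphi_t$ is a formal translate of $\varphi$.

*Case 1: $Y$ is Hermitian symmetric and not a quadric.* Bott's theorem gives $H^1(\mathcal O_Y(j))=H^1(T_Y(j))=0$ for all $j$. By Schlessinger's criterion [S], the cone over $Y$ is rigid, and so is its product with $\mathbb C^m$. Thus $R_t$ is formally trivial, and $\varphi_t$ exists.

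*Case 2: $Y=Q^{\nu+2}$.* Here $l(p)=p$, and $U_t$ maps $X$ dominantly to a quadric of rank $\rho$, with $\nu+4\le\rho\le\nu+4+m$. If $\rho=\nu+4$, the deformation is trivial and $\varphi_t$ exists.

Let $D$ be a general tangent space of $\mathcal F_t$. Since lines map to lines, $C$ maps into a quadric cone of rank $\rho-2$ in $T/D$. The image has dimension $p-1$ by Lemma 1, so it is dense in that cone. Hence the second fundamental form of $Z$ has a member of rank $\rho-4$.

For $\nu=2,4,6,8$, the variety $Z$ is a Segre variety, $G(2,n)$, $OG(5)$ or $E_6/P_1$. All members of its second fundamental form have rank divisible by $\nu$ [LM]. As $m<\nu$ by Lemma 4, we get $\rho=\nu+4$. For $\nu=1$ the only other possibility is $m=1$ and $\rho=6$, which is type (c).

*Case 3: $Y=Y_{21}$.* Suppose lifts of $y,x$ satisfy $x(y,\cdot)\equiv t^k\zeta\pmod{t^{k+1}}$, where the entries of $\zeta$ lie in the degree-two part of $R_0$. Skew-symmetry gives $\zeta(y)=0$. The part of this identity of $y$-degree zero shows that $\lambda$ does not occur in $\zeta$.

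Represent the entries of $\zeta$ by quadratic polynomials in $y,x,z$. By Lemma 3(i), $\zeta(y)=x(y,y')$ as polynomials, for some vector $y'$ of linear forms. The Koszul complex then gives $\zeta+x(y',\cdot)=x'(y,\cdot)$, with $x'$ a skew matrix of linear forms. Replacing $(y,x)$ by $(y+t^ky',\,x-t^kx')$ increases $k$. So $\varphi_t$ exists.

*Case 4: $Y=Y_{12},Y_{15}$ or $Y_{18}$.* By flatness, the pencil or net of quadrics $I_0$ defining $Y$ deforms to $I_t\subset S^2U_t\cap I_2(X)$.

For $Y_{12}$ we have $\dim U_t\le16$. By (E3), $I_t$ is a line on the Cayley plane of rank-10 quadrics.

For $Y_{15}$ and $Y_{18}$, a general tangent space $D$ of $\mathcal F_t$ lies in the kernel of each $\xi\in I_t$, and $\delta(D)>0$. By (E3) and (E1), $I_t\subset\mathcal N$.

In all three cases (E2) shows that $I_t$ is a translate of $I_0$. The partial derivatives of its members span a translate of $V_Y$ inside $U_t$. ∎

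**Proof of Corollary B.** For $w=w_Y$ all $m_\beta$ vanish. By Proposition 8 with $m=0$, every small deformation of $\mathcal F_Y$ is a translate. So this closed orbit is also open. ∎

If $Y$ is exceptional, or if $Y=Q^3$ is a proper quotient of $LG(n)$, then $w_Y$ is the only optimal ideal of its size. For these $Y$ we conclude:
$$\text{every minimal foliation of codimension }\dim Y\text{ is a translate of }\mathcal F_Y.\tag{2}$$

## 6. When vector fields extend

**Lemma 9.** *Let $Y$ be as in (2), and let $\mathcal F$ be minimal with twist $c_Y$. Suppose its general tangent space $D$ contains an $L$-conjugate $D'$ of $D_Y$. Then $\mathcal F$ contains a translate of $\mathcal F_Y$.*

*Proof.* Since the minimal roots of $D_Y$ lie in the hook, $D_Y$ is generated under $B\cap L$ by $D_Y\cap T_{e_\alpha}C$. This has two consequences. First, $D'$ is spanned by the spaces $D'\cap T_vC$ for general $v$. Second, its image in $T/T_vC$ is $\mathrm{II}(D'\cap T_vC,\,T_vC)$, where $\mathrm{II}$ is the second fundamental form of $C$.

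By Lemma 1, $\delta(D)=\delta(D')$, so $D'\cap T_vC=W_v$. Hence $D'$ is unique, and it defines a saturated subsheaf $\mathcal G\subset T\mathcal F$.

On a general line, $\mathrm{II}:S^2(T^+/T_\ell)\to T_\ell\otimes(T_X|_\ell/T^+)$ is a map between sums of copies of $\mathcal O(2)$, so it is constant. By Lemma 1, $\mathcal G|_\ell/\mathcal W$ is therefore a constant subbundle. Thus $\mathcal G$ has twist $c_Y$, and $T\mathcal F/\mathcal G$ is trivial on $\ell$.

By degree, the bracket $\wedge^2\mathcal G\to T\mathcal F/\mathcal G$ vanishes on $\mathcal W\wedge\mathcal G|_\ell$. Since the $W_v$ span $D'$, it vanishes identically. So $\mathcal G$ is a minimal foliation, and (2) applies. ∎

**Proposition 10.** *If $w$ is inscribed in $Y$ and (V$_\beta$) holds for every $\beta$, then $\mathcal F_t$ is of type (a) for small $t$.*

*Proof. Step 1: global vector fields extend.* Translations by a complement of $D_Y$ in $D_w$ give an injection $T\mathcal F_Y\oplus\mathcal O^r\to T\mathcal F_0$, where $r=\dim Y-p$. Both sheaves are reflexive with the same rank and $c_1$, so this is an isomorphism.

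The singular set of $\mathcal F_0$ is $B$-stable, so its codimension-two components are among the $\Sigma_\beta$. Hence local sections of $T\mathcal F_0$ extend to the family on an open set $U\subset X^\circ$ whose complement has codimension at least three. By Lemma 3(ii), $H^1(U,T\mathcal F_0)=0$. So global sections lift to all orders in $t$.

Since $H^0(U,T_X)=\mathfrak g$, the map $\xi\mapsto i_\xi\omega_t$ on $\mathfrak g$ has constant rank near $t=0$. The Lie algebras $\mathfrak s_t=H^0(T\mathcal F_t)$ therefore vary continuously, have dimension $\dim\mathfrak k+r$, and generically generate $T\mathcal F_t$.

*Step 2: $\mathcal F_t$ contains a translate of $\mathcal F_Y$.* First let $h=1$. Choose $\xi_t\in\mathfrak s_t$ tending to the grading element. The semisimple part of $\xi_t$ is conjugate to a nearby element of the Cartan subalgebra. So the generalized eigenspaces of $\operatorname{ad}\xi_t$ with eigenvalues of real part greater than $1/2$ add up to a conjugate of $\mathfrak g_{>0}$. Counting these eigenvalues on $\mathfrak s_t$ shows that this conjugate lies in $\mathfrak s_t$. It generates a translate of $\mathcal F_Y$.

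Now let $Y$ be exceptional. For $x$ near $o$, put $D=T_x\mathcal F_t$. Let $\mathfrak a\subset\mathfrak l$ be the space of linear parts of the elements of $\mathfrak s_t$ that vanish at $x$. It is close to $\mathfrak a_0=\mathfrak k\cap\mathfrak l$ and has the same dimension. We have $\mathfrak a_0e_\alpha=D_Y\cap T_{e_\alpha}C$, and hence $\mathfrak a_0(T)=D_Y$.

The isotropy algebras form a vector bundle near $x$. Differentiating the relation $\sum f_i\xi_i=0$ given by a local section shows that $\mathfrak a(T)\subset D$. By Lemma 9, it suffices to prove that $\mathfrak a$ is $L$-conjugate to $\mathfrak a_0$. No element of $\mathfrak a$ is invertible, so one that is nilpotent modulo scalars is nilpotent.

- For $Y_{12}$, we have $\dim D\le5$. By (E1), the line $\mathfrak a$ lies in $\mathcal N$.
- For $Y_{18}$ and $Y_{21}$, the image of $D$ in $T/T_vC$ has dimension at most 8. For $M\in\mathfrak a$ this image contains $\mathrm{II}(Mv,T_vC)$. Here $\mathrm{II}$ is the pairing $S^2\mathbb C^{16}\to\mathbb C^{10}$ of half-spinors, and $\mathrm{II}(u,\cdot)$ has rank 9 when $u$ is not pure. So $M$, as a vector field on $Z=E_6/P_1$, is everywhere tangent to lines. By (E1), $\mathfrak a\subset\mathcal N$, and (E2) applies.
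- For $Y_{15}$, the fibres of $Z\dashrightarrow\mathbb P(T/D)$ form a foliation of rank $\delta(D)=4$. It is generically generated by the five-dimensional space $\mathfrak a$, so its tangent sheaf has $c_1\ge1$. It is therefore minimal of codimension 12 on $E_6/P_1$. By (2), it is a translate of $\mathcal F_{Y_{12}}$, and $\mathfrak a$ is its full five-dimensional algebra of vector fields. The same holds for $\mathfrak a_0$.

*Step 3: conclusion.* After translating, we have $\mathfrak k\subset\mathfrak s_t$. The dimensions of these algebras differ by $r$, and so do the dimensions of their general orbits. So they have the same isotropy algebra at a general point. The span of these isotropy algebras is $\mathfrak k$, and it is an ideal of $\mathfrak s_t$. Thus $\mathfrak s_t\subset\mathfrak q$, and $\mathcal F_t$ is the pull-back of the orbit foliation of $\mathfrak s_t/\mathfrak k$. ∎

## 7. Proofs of the theorems

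### Proof of Theorem A

Non-emptiness was shown in §2.

*The listed foliations are minimal.* In (b), let $\Omega_Y$ be the form of $\mathcal F_Y$ on the cone, with $\Omega_Y=ds_0$ for a point. Then $\Omega_Y\wedge dz_1\wedge\dots\wedge dz_m$ has weight $l(p)$. In (c), pull back the twisted volume form of $Q^4$.

In (a), the sheaf $T\mathcal F/T\mathcal F_Y$ is generically generated by the subalgebra, so the twist is at most $c_Y$. If its rank were smaller than the dimension of the subalgebra, its $c_1$ would be positive. We would then have a foliation of codimension greater than $p$ and twist less than $l(p)$, which is impossible.

*Every minimal foliation is listed.* For $p=1$ this is [BKM, Thm. A]. Let $p\ge2$, exclude $p=2$ on $LG(n)$ for now, and degenerate as in §4.

In case (1) of Lemma 4, $w$ is conical over a point. If some (I$_\beta$) holds, apply Proposition 8. Otherwise $w$ is inscribed and all (V$_\beta$) hold by Proposition 6, so Proposition 10 applies.

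In case (2), if all $m_\beta=0$, both properties hold for every $\beta$, and one of the two propositions applies. If $\sum m_\beta=1$, then $w$ is both inscribed and conical. By Proposition 6, either all (V$_\beta$) or all (I$_\beta$) hold, and again we are done.

*The case $p=2$ on $LG(n)$.* For $n=2$ the foliation is given by a vector field, so let $n\ge3$. Here $T=S^2\mathbb C^n$ and $C=\{v^2\}$. The general conormal space of $\mathcal F$ is a pencil of quadrics $\langle q_1,q_2\rangle$.

If the pencil involves only two variables, Lemma 9 shows that $\mathcal F$ is pulled back from a foliation of twist 3 on $Q^3$. That foliation is generated by a vector field, so $\mathcal F$ is of type (a).

Otherwise, degenerate $\mathcal F$ by dilations centred at a general point. The limit has $\Omega_0=ds_0\wedge dz_1\wedge dz_2$, where $z_i=s_0q_i$. As in Proposition 7, it suffices to find a primitive in $A$ for each obstruction $\theta$. On the big cell, $\theta=d(f/s_0^N)\wedge\Omega_0$ with $f\in A$ homogeneous. If $N>0$, then the restriction of $f$ to $\hat H=\{s_0=0\}$ is algebraic over $\mathbb C[z_1,z_2]$.

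The sections $s_0x_\gamma$ map a dense open subset of $\hat H$ onto $C\setminus\{0\}$, with $\exp T$-orbits as fibres. Since the pencil involves more than two variables, $(q_1,q_2):C\to\mathbb C^2$ has irreducible general fibre, by Bertini's theorem. Its image contains a non-zero point of every line through the origin, since otherwise the pencil would be $\langle x^2,xy\rangle$.

Hence $f|_{\hat H}\in\mathbb C[z_1,z_2]$. Subtracting this polynomial lowers $N$, and eventually $N=0$. So the first integrals lift, and $\mathcal F$ is a linear projection onto $\mathbb P^2$. ∎

The proof gives one more fact. If a minimal foliation of codimension two is not of type (a), then its first integrals of degree two are the quadratic forms in its three linear first integrals.

### Proof of Theorem C

The case of $Q^3$ is [LPT, §5], so assume $\iota\ge4$. Let $\mathcal F$ have twist 3. Choose a subfoliation $\mathcal G\subset\mathcal F$ of maximal codimension among those of twist at most 3.

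Suppose $\mathcal G=\mathcal F$. Then $\mathcal F$ is algebraically integrable by [AD1, Prop. 7.5]. By [LPT, §3], all members of its pencil have irreducible support and at most two are multiple (see also [FKLM, §2.1]). So the pencil is $(f^a:g^b)$ with $\deg f+\deg g=3$. This is case 1.

Otherwise $\mathcal G$ is minimal of twist 3. It has codimension two, or it has codimension three and $X=LG(n)$. In the latter situation, (2) gives case 3.

Suppose $\mathcal G$ has codimension two. By maximality it is not of type (a), so it is defined by a net $z_0,z_1,z_2\in V$. The form of $\mathcal F$ is $\sum a_i\,dz_i$, where the $a_i\in A_2$ have no common factor. Integrability gives $da_i=a_i\kappa$ along the fibres of $(z_0,z_1,z_2)$, for a closed leafwise 1-form $\kappa\in H^0(T\mathcal G^*)$. If $\kappa\ne0$, its kernel is a smaller subfoliation of twist at most 3. So $\kappa=0$, and the $a_i$ are quadratic forms in $z_0,z_1,z_2$. This is case 2.

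Cases 1 and 2 lie in the logarithmic families $\mathrm{Log}(1,2)$ and $\mathrm{Log}(1,1,1)$, which are distinct irreducible components [GL, CA]. On $Q^3$ there is exactly one further component [LPT, §5]. Its pull-backs to $LG(n)$ form an irreducible family, so $LG(n)$ has at most three components. It has at least three by [BKM, Thm. C]. ∎
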